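# Consistency plus robustness is at least 3: a short proof for facility location on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balkanski, Gkatzelis and Shahkarami proved that a truthful-in-expectation facility location mechanism on the line that is $(1+\delta)$-consistent for the maximum cost cannot be better than $(2-\delta)$-robust, even given a prediction of every agent's location. Their proof uses four lemmas to convert the mechanism to a normal form. We show that one application of the triangle inequality replaces this conversion, so the theorem follows from a single chain of inequalities. The same chain gives a tight trade-off at intermediate prediction errors.

## 1. The theorem

There are $n\ge 2$ agents, with location profile $x\in\mathbb R^n$. A *mechanism* $f$ maps reports $x$ and a prediction $\hat x\in\mathbb R^n$ to a random facility location $f(x,\hat x)\in\mathbb R$. It is *truthful in expectation* if

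$$\mathbb E\,|f(x,\hat x)-x_i|\;\le\;\mathbb E\,|f(x',\hat x)-x_i|$$

for every prediction $\hat x$, every agent $i$, and all profiles $x,x'$ that differ only in coordinate $i$.

The *cost* of a location $y$ is $\max_i|y-x_i|$. Suppose the leftmost and rightmost agents are at $m-r$ and $m+r$. One of these two is farthest from $y$, so

$$\max_i|y-x_i| \;=\; r+|y-m|. \tag{1}$$

In particular, the optimal cost is $\mathrm{OPT}(x)=r$.

A mechanism is *$\alpha$-consistent* if its expected cost is at most $\alpha\,\mathrm{OPT}(x)$ whenever $\hat x=x$. It is *$\beta$-robust* if its expected cost is at most $\beta\,\mathrm{OPT}(x)$ for all $x$ and $\hat x$.

**Theorem 1.** *For every $n\ge2$, a mechanism on the line that is truthful in expectation, $\alpha$-consistent and $\beta$-robust satisfies $\alpha+\beta\ge3$.*

Taking $\alpha=1+\delta$ with $\delta\in[0,\frac12]$ gives $\beta\ge2-\delta$. This is the main theorem of Balkanski, Gkatzelis and Shahkarami [2, Theorem 1].

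## 2. The proof

Keep agents $3,\dots,n$, if there are any, at $0$, and write $(a,b)$ for the profile $(a,b,0,\dots,0)$. Fix the prediction $\hat x=(0,2)$. Let $A$, $Y$, $B$ be the mechanism's outputs on the reports $(0,2)$, $(0,1)$, $(-1,1)$, respectively. Then

$$
1\;\le\;\mathbb E|Y-1|+\mathbb E|Y|
\;\le\;\mathbb E|A-1|+\mathbb E|B|
\;\le\;(\alpha-1)+(\beta-1). \tag{2}
$$

The first inequality is the triangle inequality.

The second is truthfulness at $(0,1)$: the agent at $1$ does not gain by reporting $2$, and the first agent, at $0$, does not gain by reporting $-1$.

The third is consistency at $(0,2)$ and robustness at $(-1,1)$. By (1), both profiles have optimal cost $1$, and the mechanism's expected costs on them are $1+\mathbb E|A-1|$ and $1+\mathbb E|B|$. ∎

## 3. Previous work and what is new

**Known results.** Without predictions, Procaccia and Tennenholtz [5] showed that the best randomized approximation ratio is $3/2$. Agrawal, Balkanski, Gkatzelis, Ou and Tan [1] gave a deterministic truthful mechanism that is $1$-consistent and $2$-robust. Balkanski, Gkatzelis and Shahkarami [2] proved the trade-off above, and showed that mixing the mechanisms of [1] and [5] attains it for every $\delta\in[0,\frac12]$. Chan, Lin and Wang [3] studied the dependence on the prediction error (see Section 4), and cite [2] for the trade-off. I know of no earlier proof of the full trade-off other than the one in [2].

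**The earlier proof.** The argument in [2] treats two agents and has two stages.

1. It converts an arbitrary mechanism into an "OnlyM" mechanism, whose only possible output strictly between the two reports is their midpoint. The conversion redistributes probability using conditional expectations. One must then verify that it preserves the social cost, each agent's cost, and truthfulness, the last by cases on the misreport. This is Lemmas 1–4 of [2].
2. It derives contradictory bounds on the probabilities with which the converted mechanism outputs the midpoint or a point weakly left of both agents.

**What is borrowed.** Up to a choice of coordinates, our three profiles and two misreports are those of the second stage in [2]. Identity (1) and the outward misreport go back to the $3/2$ lower bound in [5, Theorem 3.4]. That proof also uses the triangle inequality, to select one agent whose expected distance to the facility is at least half the distance between the agents. The same selection step appears in other lower bounds in [2] and [3].

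**What is new.** We add the two agents' truthfulness constraints. Only the sum of their costs then has to be bounded below, and this requires no information about the distribution of $Y$.

This also explains why the normal form can be dropped. Put $p=\Pr[Y\le0]$ and $q=\Pr[Y=\frac12]$. In our coordinates, [2] uses the normal form to obtain

$$\mathbb E|Y|\ge 1-p-\tfrac q2,\qquad \mathbb E|Y-1|\ge p+\tfrac q2 .$$

The first bound can fail for a general distribution. But the contradiction needs only the sum of the two bounds, and that sum is the first inequality of (2), which always holds.

The four lemmas and the probability calculation therefore disappear. The proof in Section 2 invokes no outside result and has no cases. It covers every $n\ge2$ and arbitrary output distributions. It does not use anonymity, unanimity or scale independence, which are standing assumptions in [2].

## 4. Two strengthenings from the same chain

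Neither result in this section is needed for Theorem 1. To my knowledge, both are new.

### Intermediate prediction errors

Say that a mechanism has *guarantee* $\gamma$ if, for every $\eta\ge0$, its expected cost is at most $\gamma(\eta)\,\mathrm{OPT}(x)$ whenever $\|x-\hat x\|_\infty\le\eta\,\mathrm{OPT}(x)$.

**Theorem 2.** *If a mechanism is truthful in expectation and has guarantee $\gamma$, then*

$$\gamma(\eta)+\gamma(1-\eta)\ge3\qquad\text{for all }\eta\in[0,1].$$

*Proof.* Repeat Section 2 with the prediction $\hat x=(-\eta,\,2-\eta)$. The first two inequalities of (2) hold for any fixed prediction. The profiles $(0,2)$ and $(-1,1)$ have optimal cost $1$ and lie at $\ell_\infty$-distances $\eta$ and $1-\eta$ from $\hat x$. So the third inequality holds with $\gamma(\eta)$ and $\gamma(1-\eta)$ in place of $\alpha$ and $\beta$. ∎

In [1] and [3], the mechanism instead receives a prediction $\pi$ of the optimal location $m(x)=\frac12(\min_i x_i+\max_i x_i)$, and the error is $|\pi-m(x)|/\mathrm{OPT}(x)$. Theorem 2 holds in that model too: supply $\pi=m(\hat x)$ and use $|m(\hat x)-m(x)|\le\|\hat x-x\|_\infty$. The case $\eta=\frac12$ recovers the bound $\gamma(\frac12)\ge\frac32$ of [3, Section 3.2].

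Theorem 2 is tight at every $\eta$. Chan, Lin and Wang [3, Section 3.2] show that, for each $\delta\in[0,\frac12]$, the truthful mixture from [2] has guarantee

$$\gamma_\delta(\eta)=1+\delta+(1-2\delta)\min\{1,\eta\}$$

in their model, and hence in ours. This curve satisfies $\gamma_\delta(\eta)+\gamma_\delta(1-\eta)=3$ for all $\eta\in[0,1]$. Thus any truthful mechanism that improves on $\gamma_\delta$ at an error $\eta\in[0,1]$ must be worse by at least as much at error $1-\eta$.

### Every nonconstant prediction

Theorem 1 uses one particular prediction. In fact, the trade-off holds separately for each prediction that does not place all agents at one point.

**Theorem 3.** *Let $f$ be truthful in expectation, and fix any $\hat x$ whose coordinates are not all equal. Suppose $f(\cdot,\hat x)$ has approximation ratio at most $\alpha$ on the profile $\hat x$ and at most $\beta$ on all profiles. Then $\alpha+\beta\ge3$.*

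*Proof.* Choose the origin and the unit of length so that $\min_i\hat x_i=0$ and $\max_i\hat x_i=2$. This affects neither truthfulness nor approximation ratios. Put $w_i=\min\{\hat x_i,1\}$, and obtain $v$ from $w$ by moving one agent from $0$ to $-1$. Let $A,Y,B$ be the outputs on $\hat x,w,v$, respectively.

Truthfulness gives $\mathbb E|Y|\le\mathbb E|B|$. Next, change $w$ into $\hat x$ one agent at a time, as in the standard argument for co-located agents [4]. Each agent who moves starts at $1$, so by truthfulness no step decreases the expected distance from the facility to $1$. Hence $\mathbb E|Y-1|\le\mathbb E|A-1|$.

Finally, the extreme points of $\hat x$ are $0$ and $2$, and those of $v$ are $-1$ and $1$. By (1), $\mathbb E|A-1|\le\alpha-1$ and $\mathbb E|B|\le\beta-1$. So (2) holds. ∎
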